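\documentclass[12pt]{article}

\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ob}[theorem]{Observation}

\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\lft}{left}
\DeclareMathOperator{\rgt}{right}
\newcommand{\RO}{\textsf{Reachable Object}}
\newcommand{\PE}{\textsf{Pareto Efficiency}}

\title{Mobile Agents on Paths and Generalized Stars:\\
A Short Proof of Tractability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Plaxton, and Sinha study housing markets in which the $n$ objects are the vertices of a network and the agents travel by mutually improving swaps. They show that a Pareto-efficient reachable matching can be found in $O(n^2\log n)$ time on generalized stars and in $O(n^2)$ time on paths, and that object reachability on paths can be decided in $O(n^2)$ time.

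We give a short, self-contained proof of all three results. It rests on the fact that neighboring agents who travel in the same direction meet their swap partners in the same order. The proof needs neither an encoding of the reachable matchings nor a separate Pareto efficiency algorithm for paths. It also improves the bound for generalized stars to $O(n^2)$, which is linear in the size of the input.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a housing market~\cite{ShapleyScarf}, each of $n$ agents owns one of $n$ objects and ranks all of them. Gourv\`es, Lesca, and Wilczynski~\cite{GLW} asked what such a market can achieve if the only trades are swaps that benefit two neighbors in a social network. Two of their problems concern us here. In \RO, we must decide whether a given agent can obtain a given object. In \PE, we must find a reachable matching that no other reachable matching Pareto-dominates.

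Li, Plaxton, and Sinha~\cite{LPS} introduced the agent-moving model, in which the network joins objects and two agents may swap only if their current objects are adjacent. Their central result is a polynomial-time algorithm for \PE\ on generalized stars, a case that Gourv\`es et al.\ had left open in the original model. It builds on their quadratic-time algorithms for both problems on paths.

Their proof has three layers. First, the reachable matchings on a path are encoded as pairs of binary strings, and five operations on these pairs are used to justify a greedy algorithm for \RO. Second, parallel executions of the greedy algorithm are compared to obtain a fast algorithm for \PE\ on paths. Third, generalized stars are handled in two phases, with three subroutines that reduce to paths.

{\bf Our Results.} We give a simpler proof of these three results and remove a logarithmic factor; see Table~\ref{tbl:bounds}. Our starting point is that the gap between two agents traveling in the same direction is a first-in-first-out queue (Lemma~\ref{lem:queue}). Suppose that a block of consecutive agents is to advance by prescribed distances. The queue property tells us how far the $t$th oncoming agent has to walk, whoever that agent is. A greedy scan therefore selects \emph{every} oncoming agent used by \emph{any} solution, and feasibility reduces to counting. This argument replaces the encoding and its five operations. It also applies to swap sequences in the whole generalized star, so we can solve \PE\ with a single loop, of which paths are the one-branch case.

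\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
& Li et al.~\cite{LPS} & This paper\\
\midrule
\RO\ on paths & $O(n^2)$ & $O(n^2)$\\
\PE\ on paths & $O(n^2)$ & $O(n^2)$\\
\PE\ on generalized stars & $O(n^2\log n)$ & $O(n^2)$\\
\bottomrule
\end{tabular}
\caption{Running times in the agent-moving model with strict preferences. The first row is Theorem~\ref{thm:RO}, and the other two are Theorem~\ref{thm:PE}.}
\label{tbl:bounds}
\end{table}

Several algorithmic ideas below are due to Li et al. Our scan uses their greedy rule, and its running minimum plays the role of their slack variable. Serial dictatorship with dynamically chosen dictators is their strategy, our plans and loop invariant adapt their ``nice pairs'' and first phase, and the use of binary search is theirs. Our contribution is the direct analysis, the single loop, and the improved bound. No earlier result is used without proof.

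{\bf Related work.} Gourv\`es et al.~\cite{GLW} observed that trajectories in a tree are simple paths, and used this to decide whether a given matching is reachable. The reordering of swaps in Lemma~\ref{lem:reorder} is in the spirit of their argument, which Li et al.\ invoke at the corresponding step. In the social network model, \RO\ on paths was solved by Huang and Xiao~\cite{HuangXiao} and by Bentert et al.~\cite{Bentert}. Li and Zheng~\cite{LiZheng} study Pareto-efficient matchings that improve as many agents as possible, and Ito et al.~\cite{Ito} study reachability under dichotomous preferences.

Li et al.\ also prove hardness results, which we do not reprove. We only note that on a clique any two agents may swap in either model, so the hardness results for cliques in~\cite{Bentert,MullerBentert} apply to both models as they stand.

{\bf Organization of the paper.} Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:ray} analyzes the scan and solves \RO\ on paths. Section~\ref{sec:star} solves \PE\ on generalized stars, and Section~\ref{sec:concs} concludes.

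\section{Preliminaries}
\label{sec:prelims}

An instance consists of $n\geq2$ agents, $n$ objects, a strict ranking of the objects for each agent, a graph $G$ on the objects, and an initial perfect matching $\mu_0$ of agents to objects. A \emph{swap} exchanges the objects of two agents, called \emph{partners}, provided that the objects are adjacent in $G$ and each agent prefers its new object to its old one.

For a perfect matching $\mu$, let $\reach(\mu)$ be the set of matchings obtainable from $\mu$ by zero or more swaps. For a possibly partial matching $\tau$, let $\reach(\mu,\tau)$ be the set of members of $\reach(\mu)$ that contain $\tau$. We write $\tau+(a,b)$ for $\tau\cup\{(a,b)\}$. Our two problems are as follows.
\begin{itemize}
\item \RO: given an agent $a$ and an object $b$, decide whether $\nu(a)=b$ for some $\nu$ in $\reach(\mu_0)$.
\item \PE: find $\nu$ in $\reach(\mu_0)$ such that no other member of $\reach(\mu_0)$ is at least as good as $\nu$ for every agent.
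\end{itemize}

Throughout, $G$ is a generalized star, that is, a tree in which every vertex other than a \emph{center} $o$ has degree at most two. If $G$ is a path, we take $o$ to be an endpoint. The \emph{branches} are the components of $G-o$, and a \emph{ray} is a branch together with $o$. A move is \emph{inward} if it approaches $o$, and \emph{outward} otherwise. An agent is \emph{willing to walk} to $b$ if every step on the path from its current object to $b$ is an improvement for it.

An agent improves with each swap, so it never revisits an object. This gives the following observation, which we use without further mention.

\begin{ob}
In any sequence of swaps, each agent follows a simple path along which it is willing to walk. In particular, it moves along any given ray in one direction only. Two agents on a ray change their order only by swapping with each other, which requires them to move in opposite directions.
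\end{ob}

\section{Reachability Along a Ray}
\label{sec:ray}

Fix a perfect matching $\mu$ and a ray. Number the objects of the ray $0,\ldots,\ell$ by distance from $o$, and name each agent on the ray after the object it holds in $\mu$. Let $\lft(x)$ and $\rgt(x)$ be the least and greatest objects of the ray to which agent $x$ is willing to walk. Sequences of swaps in this section start from $\mu$ and may use any edge of $G$.

Agent $i$ \emph{advances by} $d\geq0$ in such a sequence if it ends at object $i+d$ of the ray. It then makes exactly $d$ moves, all outward. A \emph{convoy} is a nonempty block of agents $r,r+1,\ldots,s$ with integer distances
\[
0\leq d_r\leq\cdots\leq d_s
\]
such that $i+d_i\leq\rgt(i)$ for each $i$. We wish to know whether all agents of a convoy can advance by their distances.

\subsection{A Greedy Subroutine}

For $t\geq1$, define
\[
r_t=\min\bigl(\{i\mid d_i\geq t\}\cup\{s\}\bigr)
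\qquad\text{and}\qquad
h_t=r_t+t-1.
\]
For $t\leq d_s$, agent $r_t$ is the rearmost member of the convoy that needs a $t$th swap, and $h_t$ is the object it gives up in that swap. The sequence $r_t$ is nondecreasing, so $h_t$ is increasing. Algorithm~\ref{alg:scan} looks for agents willing to walk to $h_1,h_2,\ldots$ in turn.

\begin{algorithm}[ht]
\KwIn{A convoy $r,\ldots,s$, and $\lft(x)$ and $\rgt(x)$ for all $x>s$}
\KwOut{An integer $K$}
$t=0$; $K=\infty$\;
\For{$x=s+1,\ldots,\ell$}{
  \eIf{$\lft(x)\leq h_{t+1}$}{
    select $x$; $t=t+1$\;
  }{
    skip $x$; $K=\min(K,\,t+\rgt(x)-x)$\;
  }
}
$K=\min(K,t)$\;
\Return $K$
\caption{Testing a convoy.}
\label{alg:scan}
\end{algorithm}

The algorithm runs in $O(\ell)$ time, and its output does not depend on $d_s$. Let $t_x$ be the number of selected agents less than $x$. By inspection, $d_s\leq K$ if and only if
\begin{itemize}
\item[(A)] at least $d_s$ agents are selected, and
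\item[(B)] $d_s-t_x\leq\rgt(x)-x$ for every skipped agent $x$.
\end{itemize}

\subsection{Proof of Correctness of Algorithm~\ref{alg:scan}}

We first prove the queue property. Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient} then show that the convoy can advance if and only if $d_s\leq K$.

\begin{lemma}\label{lem:queue}
If agents $i$ and $i+1$ both advance in a sequence of swaps, then the sequence of partners of $i$ is a prefix of the sequence of partners of $i+1$.
\end{lemma}

\begin{proof}
Neither agent moves inward, so they never swap with each other. The gap between them is initially empty and never contains the center. An agent enters the gap exactly when it swaps with $i+1$, and leaves it exactly when it swaps with $i$. All agents in the gap are moving inward, so they leave in the order in which they entered.
\end{proof}

\begin{lemma}\label{lem:necessary}
If some sequence of swaps advances every agent $i$ of a convoy by at least $d_i$, then $d_s\leq K$.
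\end{lemma}

\begin{proof}
Let $k=d_s$, and let $q_1,\ldots,q_k$ be the first $k$ partners of agent $s$. They start ahead of $s$ and move inward, so $s<q_1<\cdots<q_k$. For $t\leq k$, repeated use of Lemma~\ref{lem:queue} shows that $q_t$ is also the $t$th partner of agent $r_t$. That swap takes $q_t$ to $h_t$, so $\lft(q_t)\leq h_t$.

It follows by induction that every $q_t$ is selected. Indeed, at least $t-1$ agents have been selected when the scan reaches $q_t$, so $\lft(q_t)$ is compared with a threshold of at least $h_t$. This proves~(A).

Now let $x$ be a skipped agent. It is not among $q_1,\ldots,q_k$, so it stays ahead of $s$ until $s$ has met all of them. At most $t_x$ of them are less than $x$. Each of the others must swap with $x$ to reach $s$, moving $x$ one step outward. This proves~(B).
\end{proof}

\begin{lemma}\label{lem:sufficient}
If $d_s\leq K$, then some sequence of swaps confined to the objects $r,\ldots,\ell$ advances every agent $i$ of the convoy by exactly $d_i$.
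\end{lemma}

\begin{proof}
Let $k=d_s$, and let $q_1<\cdots<q_k$ be the first $k$ selected agents, which exist by~(A). In round $t=1,\ldots,k$, move $q_t$ inward to $h_t$ by adjacent exchanges, shifting each agent it passes one step outward.

We claim that round $t$ shifts precisely the agents $r_t,\ldots,s$ and the skipped agents less than $q_t$. Assume this for the earlier rounds. When round $t$ begins, $q_t$ has not moved, and $r_t$ has been shifted $t-1$ times and so holds $h_t$. Agents $q_1,\ldots,q_{t-1}$ hold the smaller objects $h_1,\ldots,h_{t-1}$, and all other agents are in their original order. The claim follows.

Thus agent $i$ of the convoy is shifted in rounds $1,\ldots,d_i$ and ends at $i+d_i\leq\rgt(i)$. A skipped agent $x$ is shifted $\max(0,k-t_x)$ times, so by~(B) it does not pass $\rgt(x)$. Agent $q_t$ ends at $h_t\geq\lft(q_t)$. Every agent moves in one direction and stays within its limits, so every exchange is a swap.
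\end{proof}

\subsection{Object Reachability on Paths}

Given an instance of \RO\ on a path, number the path so that the given agent $s$ and the given object $b$ satisfy $s\leq b$. Compute all values of $\lft$ and $\rgt$ in $O(n^2)$ time. If $b>\rgt(s)$, the answer is no. Otherwise agent $s$ alone is a convoy with $d_s=b-s$, and by Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient} the answer is yes if and only if $b-s\leq K$. We have proved the following theorem.

\begin{theorem}\label{thm:RO}
There is an $O(n^2)$-time algorithm for \RO\ on paths.
\end{theorem}

\section{Pareto Efficiency on Generalized Stars}
\label{sec:star}

Serial dictatorship starts from $\tau=\emptyset$. It repeatedly picks an agent $a$ unmatched in $\tau$, the \emph{dictator}, and adds to $\tau$ the pair $(a,b)$, where $b$ is the best object that $a$ receives in any member of $\reach(\mu_0,\tau)$. However the dictators are picked, the result is reachable. It is also Pareto-efficient, because in any other reachable matching the first dictator whose object differs is worse off.

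We pick the dictators, and perform some swaps along the way, so that $\tau$ is always described by convoys. Call the agents matched in $\tau$ \emph{planned}, and call $\tau(a)$ the \emph{target} of $a$. We say that $\tau$ is a \emph{plan} for a perfect matching $\mu$ if, under $\mu$,
\begin{itemize}
\item the planned agents occupy a possibly empty initial segment of every ray, and
\item each planned agent is willing to walk to its target, and this walk has no inward step.
\end{itemize}
The plan is \emph{feasible} if $\reach(\mu,\tau)\neq\emptyset$.

The \emph{group} of a branch is the set of planned agents whose targets lie in that branch. It consists of the planned agents on the branch and possibly the center agent, so it is a block of consecutive agents on the ray. Give each member $i$ the distance $d_i=\tau(i)-i$. The branch \emph{passes} if its group is empty or is a convoy with $d_s\leq K$.

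\begin{lemma}\label{lem:test}
A plan is feasible if and only if every branch passes.
\end{lemma}

\begin{proof}
If the plan is feasible, then the distances in each group are nondecreasing by Lemma~\ref{lem:queue}, and Lemma~\ref{lem:necessary} applies. Conversely, apply Lemma~\ref{lem:sufficient} to each nonempty group. The resulting sequences use disjoint sets of objects, and they leave the center alone unless the center agent belongs to a group. Performing them one after another takes every planned agent to its target.
\end{proof}

Our algorithm maintains a perfect matching $\mu$ and a matching $\tau$ subject to the invariant
\begin{equation}\tag{$I$}
\text{$\tau$ is a feasible plan for $\mu$, and $\reach(\mu,\tau)=\reach(\mu_0,\tau)$.}
\end{equation}
It starts from $\mu=\mu_0$ and $\tau=\emptyset$, performs the following steps $n$ times, and outputs $\tau$.

\begin{enumerate}
\item\label{step:ray}
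If the center agent has a target other than $o$, choose the ray containing that target. Otherwise choose any ray with an unplanned agent. Number the ray and its agents as in Section~\ref{sec:ray}. The dictator $a$ is the first unplanned agent on the ray; let $s$ be its object. Let $p$ be the least $i<s$ with $\tau(i)>i$, or let $p=s$ if there is none.

\item\label{step:candidates}
Call an object $b$ a \emph{candidate} if it is unmatched in $\tau$, agent $a$ is willing to walk to it, and one of the following holds:
\begin{enumerate}
\item[(i)] $b$ is one of $s,\ldots,\ell$;
\item[(ii)] $b=p<s$;
\item[(iii)] $p=0$ and $b$ is not on the ray.
\end{enumerate}
In case~(i), let $\mu_b=\mu$. In the other cases, obtain $\mu_b$ from $\mu$ by moving $a$ inward to $p$, shifting agents $p,\ldots,s-1$ one step outward.

\item\label{step:choose}
Among the candidates $b$ such that $\tau+(a,b)$ is a feasible plan for $\mu_b$, take the one that $a$ likes best. Set $\mu$ to $\mu_b$ and $\tau$ to $\tau+(a,b)$.
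\end{enumerate}

\subsection{The Loop Invariant}

Invariant $I$ holds initially. Consider an iteration at whose start it holds. The dictator exists: if the center agent has its target in the chosen branch, then the $\ell+1$ agents on the ray cannot all be planned, since their targets would lie among the $\ell$ objects of the branch. By the choice of the ray, agents $0,\ldots,s-1$ all have their targets on it, and by Lemma~\ref{lem:queue} their distances are nondecreasing. Hence agents $0,\ldots,p-1$ are at their targets, while each of the agents $p,\ldots,s-1$ still has to move outward.

\begin{lemma}\label{lem:reorder}
If $\nu$ belongs to $\reach(\mu,\tau)$, then $b=\nu(a)$ is a candidate and $\nu$ belongs to $\reach(\mu_b)$.
\end{lemma}

\begin{proof}
Fix a sequence of swaps from $\mu$ to $\nu$. Object $b$ is unmatched in $\tau$, and $a$ is willing to walk to it. If $s=0$ or $b$ is one of $s,\ldots,\ell$, then $b$ is a candidate with $\mu_b=\mu$, and we are done.

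Otherwise the first move of $a$ is across the edge $(s-1,s)$. Agent $s-1$ can leave its object only across the same edge, so its first partner is $a$. In particular, $p<s$. By Lemma~\ref{lem:queue}, $a$ is the first partner of each of the agents $s-1,\ldots,p$. These swaps are the first $s-p$ swaps of $a$, and they take it to object $p$. From there $a$ cannot turn back, and if $p>0$ it cannot continue either, because agent $p-1$ never moves. So $b$ is a candidate.

None of these $s-p$ swaps shares an agent with an earlier swap outside this list. Since consecutive swaps with no agent in common commute, we can move all $s-p$ of them to the front of the sequence, which then passes through $\mu_b$.
\end{proof}

\begin{lemma}\label{lem:invariant}
Step~\ref{step:choose} gives $a$ the best object it receives in any member of $\reach(\mu_0,\tau)$, and $I$ holds after the iteration.
\end{lemma}

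\begin{proof}
Let $b$ be a candidate. Each exchange leading from $\mu$ to $\mu_b$ moves $a$ toward $b$ and one of the agents $p,\ldots,s-1$ toward its target. So $\mu_b$ belongs to $\reach(\mu)$. Moreover, $\tau+(a,b)$ is a plan for $\mu_b$: its agents occupy $0,\ldots,s$ on the chosen ray, the other branches are untouched, and $a$ has no inward step left. Lemma~\ref{lem:reorder} and $I$ now give
\[
\reach(\mu_b,\tau+(a,b))=\reach(\mu,\tau+(a,b))=\reach(\mu_0,\tau+(a,b)).
\]
They also show that every member of the nonempty set $\reach(\mu_0,\tau)$ gives $a$ a candidate. Hence step~\ref{step:choose} chooses among exactly the objects that $a$ receives in this set, and the displayed equation restores $I$.
\end{proof}

The algorithm is therefore a serial dictatorship, and its output is Pareto-efficient.

\subsection{Quadratic-Time Implementation}

In $O(n^2)$ time we precompute, for every agent, the objects to which it is willing to walk under $\mu_0$. For an agent on a branch we also record $\lft$ and $\rgt$. These data remain valid until the agent becomes the dictator, since it does not move before then, and they are not needed in later iterations. Thus we can test whether a branch $B$ passes in $O(|B|)$ time. Applying Lemma~\ref{lem:test} to each candidate separately already gives an $O(n^3)$-time algorithm. To do better, we treat the candidates together.

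Candidates of types~(i) and~(ii) affect only the chosen branch. Those of type~(i) differ only in $d_s$, on which $K$ does not depend, so one run of Algorithm~\ref{alg:scan} serves them all. There is at most one candidate of type~(ii). Hence these two types take $O(n)$ time per iteration. On a path there are no other candidates, which gives the $O(n^2)$ bound for paths.

All candidates of type~(iii) leave the chosen branch in the same state, which we test once. Apart from this, such a candidate affects only its own branch $B$, by putting $a$ at the rear of the group of $B$. Call an object of $B$ \emph{open} if $B$ passes when this object is made the target of a center agent willing to walk to it. Openness depends only on the agents on $B$ and their targets. By Lemma~\ref{lem:sufficient} and the words ``at least'' in Lemma~\ref{lem:necessary}, a branch that passes still passes if the distance of its rear agent is lowered. So the open objects form an initial segment of $B$, and it suffices to \emph{search} $B$ for the last open object. Binary search takes $O(|B|\log n)$ time, which gives the $O(n^2\log n)$ bound of Li et al.

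To remove the logarithm, we show that the open segment of $B$ cannot grow from one search of $B$ to the next. If the first of these searches results in a target in $B$, then that target was open, and by Lemma~\ref{lem:queue} any later rear agent must stop short of it. Otherwise $B$ is untouched between the two searches. Indeed, step~\ref{step:ray} can choose its ray only after a center agent receives a target in $B$, which takes another search of $B$, or receives the target $o$, after which $p$ is always positive and no searches occur.

We may therefore search $B$ by stepping inward until we find an open object or exhaust $B$, starting from the leaf the first time and resuming where we stopped thereafter. Over the whole execution this takes at most $n+|B|$ tests of $B$. The total time is $\sum_B O((n+|B|)\,|B|)=O(n^2)$, and we obtain our main theorem.

\begin{theorem}\label{thm:PE}
There is an $O(n^2)$-time algorithm for \PE\ on generalized stars, and in particular on paths.
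\end{theorem}

A sequence of swaps reaching the output can be listed within the same bound. It consists of the moves made in step~\ref{step:choose}, followed by the sequences that Lemma~\ref{lem:sufficient} provides for the final plan.

\section{Concluding Remarks}
\label{sec:concs}

Lemma~\ref{lem:queue} drives both parts of the proof. It determines how far each oncoming agent must walk, and it forces a dictator who starts inward to pass every agent behind it on the ray that still has to move. The lemma relies on the gap between two agents containing no vertex of degree greater than two. In a general tree, agents can enter and leave the gap from the side, so our argument does not settle \PE\ on trees, which Li et al.\ left open.

\end{document}
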